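\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{definition}{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{example}{\smallskip\noindent{\bf Example\/}.}{\smallskip\par}
\newenvironment{remarks}{\smallskip\noindent{\bf Remarks\/}.}{\smallskip\par}
\newenvironment{proof}{\noindent{\it Proof\/}.}{\hfill$\Box$\smallskip\par}
\newenvironment{Proof}{\noindent{\it Proof\/}}{\hfill$\Box$\smallskip\par}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}

\title{Radial index and Euler obstruction of a 1-form\\ with non-isolated singular points}
\author{Claude}
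\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The radial index and the local Euler obstruction are extended to non-isolated singular
points of an arbitrary analytic 1-form on a singular variety. They are integers which depend
only on the germ at the point. Their integrals with respect to the Euler characteristic are
the usual indices of compact sets of singular points, and they satisfy the formula of Ebeling
and Gusein-Zade at every point. The form is not assumed to be closed or almost closed.
\end{abstract}

\section*{Introduction}

An isolated singular point of a 1-form $\omega$ on a singular variety can be counted by its
radial index or by its Euler obstruction. Ebeling and Gusein-Zade \cite[Theorem~4]{EG} proved
that, on a complex germ $(X,0)$ with Whitney strata $V_i$,
$$\ind_{X,0}\omega=\sum_i n_i\cdot\Eu_{\overline{V_i},0}\omega,$$
where the integers $n_i$ do not depend on $\omega$. For later work on these invariants see
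\cite{BSS,Z} and the survey \cite{EG2}. Our purpose is to remove the assumption that the
singular point is isolated.

Both indices are easily defined for a compact isolated set $Z$ of singular points: one perturbs
the form near $Z$ and counts. These numbers are global. The problem is to distribute them over
the points of $Z$, so that the contribution of a point depends only on the germ at that point.

This is known for closed forms, where the contributions come from Milnor fibres
\cite{KS,Sch,BMPS}. On a smooth variety, Behrend \cite{B} solved the problem for almost closed
holomorphic forms, that is, when $d\omega$ vanishes on the scheme of zeroes of $\omega$. In both
cases a certain cone in the cotangent bundle is Lagrangian. For a general form this cone is not
Lagrangian and there is no Milnor fibre. The answer also differs from Behrend's, which depends
only on the scheme of zeroes.

\begin{example}
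Let $C$ be a compact complex curve. The form $y\,dy$ on $C\times\CC$ and the Liouville form
$y\,dx$ on $T^*C$ both have the reduced curve $C$ as scheme of zeroes. The cokernels of their
derivatives along $C$ are $T^*C$ and $TC$. Hence the indices of $C$ are $-\chi(C)$ and $\chi(C)$,
and a point of $C$ has to contribute $-1$ in the first case and $+1$ in the second.
\end{example}

We solve the problem for all analytic 1-forms. Theorem~\ref{th1} gives a local radial index on
real and complex varieties. Theorem~\ref{th2} gives a local Euler obstruction and the pointwise
formula connecting the two. For isolated points, and for differentials of functions, these are
the known invariants. As far as we know, the results are new even for holomorphic forms on a
smooth variety. (For global formulas for smooth components of zeroes of vector fields see
\cite{CCS}.) The construction involves choices, which are made once for all varieties and
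forms. We do not claim uniqueness, and the functions obtained are constructible in the
subanalytic sense only; see the remarks at the end.

The proof modifies the form along one stratum of its singular set after another, by rules which
use only finite jets. The symmetry group of a jet can be replaced by its maximal compact
subgroup, as in the theory of Thom polynomials \cite{R}, and for a compact group the necessary
extension is unobstructed. The result is a Lagrangian cycle, hence a constructible function by
a theorem of Kashiwara. We also use M.-H.~Schwartz's idea of radial extension and an argument
of Gabrielov \cite{G}.

\section{The radial index of a set of singular points}

Let $M$ be a real analytic manifold of dimension $N$. A {\em stratified variety} $X\subset M$ is
a chain $\emptyset=X_{-1}\subset X_0\subset\dots\subset X_N=X$ of closed analytic subspaces, given
by coherent ideals $I_i$, with the following properties. Each $V_i=X_i\setminus X_{i-1}$ is an
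$i$-dimensional submanifold (possibly empty or disconnected), $I_i$ is its full ideal at each of
its points, and the $V_i$ satisfy the Whitney conditions. A complex variety has a canonical
structure of this kind \cite{T}. So has a real analytic subspace, through its complexification.

We regard $M\setminus X$ as one more stratum. A covector is {\em conormal} if it vanishes on the
stratum through its base point. For a real analytic 1-form $\omega$ on $M$, let $\Sing\omega$ be
the closed set of points of $X$ where $\omega$ is conormal. A {\em block} is a compact subset of
$\Sing\omega$ which is open in $\Sing\omega$.

Let $Z$ be a block and $\Omega$ a small compact neighbourhood of it. As in \cite{EG}, choose a
continuous form $\widetilde\omega$ which equals $\omega$ near $\partial\Omega$ and has finitely
many singular points in $\Omega$, each of the following type. In coordinates $(y,z)$ with
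$V_i=\{z=0\}$, one has $\widetilde\omega=\omega_1+d|z|^2$, where $\omega_1$ is a form in the
variables $y$ with an isolated zero.

\begin{definition}
The {\em radial index} $\ind_{X,Z}\omega$ is the sum of the indices of these forms $\omega_1$.
(The index on a zero-dimensional manifold is $1$.)
\end{definition}

This sum does not depend on the choices, and it equals $\chi(X)$ if $Z=\Sing\omega$ and $X$ is
compact \cite{EG}. A {\em constructible} function is an integer valued function whose level sets
form a locally finite subanalytic partition. Its integral $\int d\chi$ is taken with respect to
the Euler characteristic with compact supports.

\begin{theorem}[Poincar\'e--Hopf]\label{th1}
One can assign an integer $\ind_{X,x}\omega$ to every stratified variety $X\subset M$, every
real analytic 1-form $\omega$ on $M$ and every point $x$, so that:
\begin{itemize}
\item[1)] It depends only on the analytic isomorphism class of the germ of $(M,X,\omega)$ at $x$.
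\item[2)] As a function of $x$ it is constructible and vanishes outside $\Sing\omega$.
\item[3)] For every block $Z$,
$$\ind_{X,Z}\omega=\int_Z\ind_{X,x}\omega\;d\chi .$$
In particular, at an isolated singular point it is the radial index of \cite{EG}.
\item[4)] If $\omega=df$ near $x\in X$, it equals $1-\chi(M^-_{f,x})$, where $M^-_{f,x}$ is the
negative Milnor fibre of $f|_X$ at $x$.
\end{itemize}
\end{theorem}

The proof occupies Sections~\ref{s2}--\ref{s4}.

\section{Frames and jets}\label{s2}

{\em Semialgebraic} will always mean defined over $\mathbb Q$, so that there are only countably
many such sets and maps. Semialgebraic maps need not be continuous. {\em Definable} means globally
subanalytic. We use the following uniform \L ojasiewicz inequality \cite[Section~4]{DM}.
\begin{itemize}
\item[(\L)] If $g(b,\eps)$, $0<\eps<1$, is a positive definable function, there is an integer $a$
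such that, for each $b$, one has $g(b,\eps)\ge\eps^a$ for all sufficiently small $\eps$.
\end{itemize}
Fix a sequence of positive parameters $\delta_1,\delta_2,\dots$. Each statement will involve
finitely many of them. The words {\em for small $\delta$} mean for
$\delta_1\ll\delta_2\ll\dots\ll\delta_m\ll1$, the bound on each parameter being allowed to depend
on the following ones. Put
$$\Delta_a(\eps)=\{\delta:\ \delta_1\le\delta_2^a,\ \dots,\ \delta_{m-1}\le\delta_m^a,\ \delta_m\le\eps^a\}.$$

\begin{lemma}\label{l1}
Suppose that a definable property of $(b,\delta,\eps)$ holds, for each $b$, whenever
$\delta\ll\eps\ll1$. Then there is an $a$ such that, for each $b$ and all sufficiently small
$\eps$, it holds on $\Delta_a(\eps)$.
\end{lemma}

\begin{proof}
Use induction on $m$ and write $\delta_{m+1}=\eps$. Let $c_b(\delta_2,\dots,\eps)$ be the supremum
of the $c\le1$ such that the property holds for $\delta_1<c$. A definable function is continuous
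off a nowhere dense set, so $c_b$ is positive and continuous at small arguments. By induction this
is so on a region $\{\delta_i\le\delta_{i+1}^{a_1}\ (i\ge2),\ \eps\le\eps_0(b)\}$. The part of this
region where $\delta_2=\eta$ is compact. By (\L) one has $c_b\ge\eta^{a_2}$ there, for small $\eta$.
Take $a>\max(a_1,a_2)$.
\end{proof}

Let $\RR^\infty$ be the Euclidean space of finite sequences.

\begin{definition}
A {\em frame} over $x\in M$ is a pair $p=(h,F)$. Here $h:(\RR^N,0)\to(M,x)$ is a germ of an
analytic isomorphism and $F=(F_0,\dots,F_N)$, where $F_i$ is an analytic germ from $(\RR^N,0)$ to a
finite dimensional subspace of $\RR^\infty$ whose components generate $h^*I_i$. The {\em jet}
$j^kp$ consists of the Taylor polynomial of degree $k$ of $h^*\omega$ and, for each $i$, the Gram
matrix of the Taylor coefficients of $F_i$ of order $\le k$.
\end{definition}

Jets lie in a Euclidean space $J_k$ with an orthogonal action of $O(N)$. The words invariant and
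equivariant refer to this group. Higher jets are truncated without mention, and $h$ identifies
vectors and covectors at $x$ with $\RR^N$.

Let $r_k$ be the number of monomials of degree $\le k$, and let $\widetilde J_k$ be the space of
polynomial data $(\omega,F)$ of degree $\le k$ with $F_i$ taking values in $\RR^{r_k}$. The quotient
$\widetilde J_k/O(r_k)^{N+1}$ is a closed subset of $J_k$ containing all jets. The real algebraic
group $G_k$ of jets of coordinate changes and of invertible matrices acts on $\widetilde J_k$. It
has the maximal compact subgroup $K=O(N)\times O(r_k)^{N+1}$. The images of its orbits in $J_k$ are
called {\em classes}, and unions of classes are called {\em saturated}. In a local ring, two
generating tuples of an ideal which have the same length differ by an invertible matrix. Hence
the jets of the frames over a point form exactly one class.

A ball $U\subset M$ is {\em admissible} if its closure lies in a coordinate chart on which each
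$I_i$ has a finite tuple $g_i$ of generators. For a frame over $U$ one can write
$F_i=A_i\cdot(g_i\circ h)$ with $A_i(0)$ injective, by adding rows which are relations among the
$g_i$. The $(k+1)$-jet of $h$ and the Gram matrices of the Taylor coefficients of order $\le k$ of
the columns of $A_i$ form a point of a locally compact definable set $P_k$. The map
$j^k:P_k\to J_k$ is continuous and definable. We represent points of $P_k$ by polynomial $h$ and
$A_i$, and call them frames as well.

The frames near $p$ are those of the form
\begin{equation}\label{near}
(h\circ\sigma,\ C_i\cdot F_i\circ\sigma),
\end{equation}
where the polynomial map $\sigma$ and the polynomial matrices $C_i$ are close to the identity
(possibly $\sigma(0)\ne0$). More precisely, every point of $P_k$ within $\eps^3$ of $p$ arises
from data within $\eps$ of the identity, for small $\eps$. Indeed, the square root of a Gram matrix
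is $\frac12$-H\"older, and one can take $C_i=1+(A_i'-A_i\circ\sigma)(A_i\circ\sigma)^+$, truncated,
where ${}^+$ denotes the least squares left inverse. Thus nearness does not depend on $k$, on $U$,
or on the choice of $g_i$ and $A_i$.

Let $p_u$ be the frame $p$ with its origin moved to $u\in\RR^N$, and let $\tau_u$ be the linear map of
$J_l$ which re-expands polynomials at $u$. Locally uniformly in $p\in P_l$,
\begin{equation}\label{taylor}
j^k(p_u)=\tau_u\,j^lp+O(|u|^{l-k+1})\quad\text{in }J_k.
\end{equation}

A set of pairs $(p,t)$, $t\in\RR^n$, is {\em elementary} if over each admissible ball it is given by a
semialgebraic condition on some $(j^lp,t)$. A subset of $M$ is elementary if the set of frames over
it is. Such a subset is subanalytic and can be described by a saturated condition. Elementary sets
are stable under Boolean operations and under quantifiers over real variables or over the frames at
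a point. The next lemma is a variant of Gabrielov's lemma on closures of semianalytic sets \cite{G}.

\begin{lemma}\label{l2}
Let $A$ be an elementary set of triples $(p,t,t')$. Its closure $\overline A$, taken in $(p,t)$
with $t'$ fixed, is elementary.
\end{lemma}

\begin{proof}
We may assume that $A=\{Q_0=0,\ Q>0\}$, where $Q_0$ is a polynomial in $(j^kp,t,t')$ and $Q$ is a
minimum of such polynomials. By (\L) there is an $a$ such that, for every $z=(p,t,t')$ and all small
$\eps$:
\begin{itemize}
\item[(i)] if $z\in\overline A$, then $Q\ge\eps^a$ at some point of $A$ within $\eps^3$ of $z$;
\item[(ii)] if $z\notin\overline A$, then $Q\ge\eps$ implies $|Q_0|\ge\eps^a$ on a fixed
neighbourhood of $z$.
\end{itemize}
Put $b=a(a+2)+1$ and $l=k+b$. Replace the data of $p$ by their Taylor polynomials of degree $l$, and
consider the following test: for all small $\eps$, some change (\ref{near}) and some change of $t$, both
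of size $\le\eps$, give $Q\ge\eps^{a+1}$ and $|Q_0|\le\eps^b$. Only a bounded number of vectors of
$\RR^\infty$ occur here, so the test is a semialgebraic condition on $(j^lp,t,t')$. The replacement
changes $Q$ and $Q_0$ by $O(\eps^{b+1})$. By (i), the points of $\overline A$ pass the test. If $z$
passes it, there are points $O(\eps)$-close to $z$ with $Q\ge\eps^{a+2}$ and $|Q_0|<\eps^{a(a+2)}$.
By (ii), $z\in\overline A$.
\end{proof}

\begin{definition}
A {\em formula} is a continuous equivariant semialgebraic map
$\varphi:J_k\times\RR^N\times\RR_{>0}^m\to\RR^N$. We write $\varphi(p,w,\delta)$ for
$\varphi(j^kp,w,\delta)$ and regard $w$ as a covector. We say that $\varphi\ne0$, or that
$\varphi=\varphi'$, {\em at} $(p,w)$ if there is a neighbourhood of $(p,w)$ on which this holds for
small $\delta$.
\end{definition}

These conditions on $(p,w)$ are open and elementary. Indeed, their complements are obtained from the
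set of bad $(p,w,\delta)$ by passing to the limit $\delta_1\to0$, then $\delta_2\to0$, and so on, and
Lemma~\ref{l2} applies each time. A condition which holds at all points of a compact set holds on the
whole of it for small $\delta$.

\begin{lemma}\label{l3}
Let $\theta$ be an equivariant semialgebraic map between orthogonal representations. There is a
continuous equivariant semialgebraic map $\widetilde\theta(j,s)$, with finitely many parameters $s$,
which has the following property. For every compact set $C$ and every $\eta>0$, for small $s$ and all
$j\in C$, the value $\widetilde\theta(j,s)$ is within $\eta$ of the convex hull of
$\{\theta(j'):j'\in C,\ |j'-j|\le\eta\}$. In particular, $\widetilde\theta\to\theta$ uniformly on $C$
if $\theta|_C$ is continuous.
\end{lemma}

\begin{proof}
Filter the source $E_0\supset E_1\supset\dots\supset E_{n+1}=\emptyset$ by closed invariant
semialgebraic sets, so that $E_i\setminus E_{i+1}$ is a $C^2$ manifold on which $\theta$ is
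continuous. Using the nearest point projection and an invariant cut-off, extend this restriction to a
continuous map $\theta_i$ on $E_0\setminus E_{i+1}$. Let $\kappa$ be the continuous piecewise linear
function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let
$\kappa_i=\kappa(\dist(j,E_i)/s_i)$. Put
$$\widetilde\theta=\sum_i\kappa_i\prod_{i'>i}(1-\kappa_{i'})\cdot\theta_i .$$
The weights have sum $1$. If $s_i\to0$ with $s_{i+1}$ fixed, the points of $C$ where the $i$-th weight
is positive approach a compact subset of $C\cap(E_i\setminus E_{i+1})$, on which $\theta_i=\theta$.
\end{proof}

The following lemma is the topological core of the argument.

\begin{lemma}\label{l4}
Let $Y\subset J_l$ be saturated and semialgebraic. Let $T$ be an equivariant semialgebraic map from
$Y$ to the Grassmannian of $d$-planes in $\RR^N$, and let $t_1$ be a bounded semialgebraic function
on $Y$. Suppose that both are continuous on each class. Then $Y$ has a finite partition into
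saturated semialgebraic sets $Y'$ on which $T$ and $t_1$ are continuous and the following holds.

Let $v(b,e)\in\RR^N\setminus\{0\}$ be a continuous equivariant semialgebraic map, defined for
$b\in Y'$ and unit vectors $e\perp T(b)$. Then there is a continuous equivariant semialgebraic map
$\Theta:Y'\times\RR^N\times\RR^N\to\RR^N$ such that $\Theta(b,e,w)=v(b,e)$ for these $e$, and
$\Theta(b,u,w)\ne0$ whenever $w\not\perp T(b)$.
\end{lemma}

\begin{proof}
Let $\widetilde Y\subset\widetilde J_l$ be the preimage of $Y$. There is a semialgebraic map $q$ on
$\widetilde Y$ whose fibres are the $G_l$-orbits. Its locus of discontinuity is $G_l$-invariant and
nowhere dense, so after a partition $q$ is continuous. A bounded semialgebraic map which is continuous
on the fibres is continuous over the pieces of a finite partition of the base \cite[Ch.~6, \S2]{D}.
By the equivariant Hardt theorem \cite{PS2}, we may also assume that $q$ is $K$-equivariantly trivial
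over each piece and that the pieces are cells. By Mostow's theorem \cite{Mo}, an orbit of the real
algebraic group $G_l$ is $K$-equivariantly a vector bundle over a $K$-orbit. Dividing by
$O(r_l)^{N+1}$, we see that each $Y'$ is equivariantly homotopy equivalent to one orbit of $O(N)$.

Let $b\in Y'$, and let $H\subset O(N)$ be a closed subgroup fixing $b$. We claim that $v(b,\cdot)$
extends to an $H$-map $S^{N-1}\to\RR^N\setminus\{0\}$. The sphere is built from the unit sphere of
$T(b)^\perp$ by attaching cells $H/H'\times D^i$ \cite{I}. For such a cell, $D^i$ lies in the sphere of
$H'$-fixed points, so $i\le\dim(S^{N-1})^{H'}$. The obstruction to extending over the cell lies in
$\pi_{i-1}\bigl((S^{N-1})^{H'}\bigr)$, which is zero. This proves the claim.

The equivariant vector bundles $T$ and $T^\perp$ are homotopy invariant. Hence there is an equivariant
map $\bar v:Y'\times S^{N-1}\to\RR^N\setminus\{0\}$, together with an equivariant homotopy $v_t$ in
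$\RR^N\setminus\{0\}$ from the restriction $v_0$ of $\bar v$ to $v_1=v$. For compact groups,
semialgebraic and topological equivariant homotopy classes coincide \cite{PS1}. So $\bar v$ and $v_t$
can be chosen semialgebraic. By the Tarski--Seidenberg principle, these maps and the partition can be
defined over $\mathbb Q$.

Extend $\bar v$ to $Y'\times\RR^N$ homogeneously of degree one. For $u\perp T(b)$, $|u|\le1$, and
$w\in T(b)$, put
$$\Theta(b,u,w)=\begin{cases}\bar v\bigl(b,\,2u+(1-2|u|)w\bigr),&|u|\le\frac12,\\
v_{2|u|-1}(b,u/|u|),&|u|\ge\frac12.\end{cases}$$
For general $u$ and $w$, first project them orthogonally and retract $u$ to the unit ball.
\end{proof}

\section{The radial extension of a 1-form}\label{s3}

Let $S$ be a stratum of a Whitney stratification and $p_0$ a frame over $S$. For $p$ near $p_0$, let
$n(p)\in\RR^N$ be the vector leading from the nearest point of $S$ to the base point of $p$, measured
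in the affine part of $h$. The Whitney conditions give:
\begin{itemize}
\item[(W)] If $p\to p_0$ outside $S$, every limit of tangent spaces to the strata contains the
tangent space of $S$ and the limit of $n(p)/|n(p)|$.
\end{itemize}

For a frame $p$, let $\rho_i$ and $\xi_i$ be the value and the differential of $|F_i|^2$ at $0$. Take
parameters $\eps_N\ll\dots\ll\eps_0$ and put $t_i=\rho_i/\eps_i$. Define a formula, independent of $w$, by
$$R=\alpha\,\omega+\sum_i\beta_i\,\xi_i+\gamma\,\xi_N,$$
$$\alpha=\max_i(2-t_i)_+,\qquad\beta_i=(3-t_i)_+\prod_{j<i}(t_j-1)_+,\qquad\gamma=\prod_i(t_i-2)_+ .$$

A {\em field of frames} is a continuous choice, over each point, of a frame of sufficiently high order
up to $O(N)$. It turns a formula into continuous fibre preserving maps $T^*M\to T^*M$. We fix one as
follows. Take the charts from the exponential map of a Riemannian metric. Let $F_i$ be a list of local
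generators of $I_i$ multiplied by a partition of unity. Then pass to Taylor polynomials. For this field
the $\rho_i$ are smooth functions on $M$ and $\xi_i=d\rho_i$. Any two fields of frames are locally
homotopic: one interpolates the charts and joins $F$ to $F'$ through $(\sqrt{1-t}\,F,\sqrt t\,F')$.

\begin{proposition}\label{p1}
One has $R\ne0$ at every frame which is not over $\Sing\omega$ and is close enough to a frame over $X$.
For a block $Z$ and small parameters, the index of the 1-form $R$ in $\Omega$ is $\ind_{X,Z}\omega$.
\end{proposition}

\begin{proof}
We use two facts.

(A) {\em Let $C$ be a compact set of pairs $(p,w)$ over $M\setminus X_{i-1}$ with $w$ not conormal. For
small $\eps_i,\dots,\eps_N$, the covector $w$ is not in the span of those $\xi_j$, $j\ge i$, for which
$t_j\le3$ and $t_{j'}\ge1$ for all $i\le j'<j$.}

We use descending induction, the case $i=N+1$ being trivial. The function $\rho_i$ is non-degenerate
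transversally to $V_i$. So, by (W), for small $\eps_i$ no non-trivial combination of $w$ and $\xi_i$ is
conormal where $0<t_i\le3$. Also $\xi_i=0$ where $t_i=0$. This settles the points with $t_i<1$. The pairs
$(p,aw+b\xi_i)$ with $1\le t_i\le3$ and $a^2+b^2=1$, together with the pairs of $C$ with $t_i\ge3$, form a
compact set over $M\setminus X_i$. Apply the induction hypothesis to it.

(B) {\em Near a frame over $X_i$, a non-trivial non-negative combination of covectors $\xi_j$ with
$j\ge i$ and $\rho_j>0$ does not vanish.}

Otherwise the curve selection lemma gives an analytic curve of frames, with base point $y(t)$ starting in
$X_i$, along which such a relation holds. For each $j$ involved, $g_j(y(t))$ vanishes at $t=0$ but not
identically. Therefore $\xi_j(\dot y)=2\langle A_jg_j,A_j\,dg_j(\dot y)\rangle+O(|g_j|^2)>0$ for small
$t>0$, a contradiction.

Over a compact set disjoint from $X$, one has $R=\gamma\xi_N$ with $\gamma>0$, and (B) applies. Now consider
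frames near a frame over $V_i\setminus\Sing\omega$. There $\beta_j=0$ for $j<i$. Where $\alpha>0$, one has
$\gamma=0$, and $R\ne0$ by (A). Where $\alpha=0$, all $t_j\ge2$, the combination $R$ is non-trivial, and
$R\ne0$ by (B). This proves the first statement.

Replace $\omega$ by $\widetilde\omega$ in $R$; this changes nothing on $\partial\Omega$. By the Morse lemma
with parameters, we may choose $\widetilde\omega$ so that $|z|^2=\rho_i$ near each singular point
$x_0\in V_i$. By the above, $R$ has no zeroes outside small neighbourhoods of these points. Inside such a
neighbourhood, (B) excludes zeroes with $\alpha=0$. Where $\alpha>0$,
$$R=\alpha\,\omega_1+(\alpha+\beta_i)\,d\rho_i+\sum_{j>i}\beta_j\,d\rho_j .$$
By (W), the map $(y,\rho_i)$ is a submersion on each stratum other than $V_i$. Hence, on $\{t_i\ge1\}$, the
normalized sums of the first two terms lie in a compact set of non-conormal covectors, and $R\ne0$ by (A).
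On $\{t_i\le1\}$ the last sum is absent. So $x_0$ is the only zero, and its index is that of $\omega_1$.
\end{proof}

\section{The extension over the singular set}\label{s4}

From now on we consider only frames in the interior of the set of those $p$ which lie over $\Sing\omega$ or
at which $R\ne0$. By Proposition~\ref{p1}, this open set contains all frames over $\Sing\omega$.

\begin{definition}
Let $Z\subset\Sing\omega$ be closed and elementary. An {\em extension} $\Phi$ to $M\setminus Z$ is a choice of
a formula $\varphi$ for each admissible ball, with the following properties.
\begin{itemize}
\item[1)] Over $M\setminus Z$, the formulas for two balls are equal at every $(p,w)$ over both balls. Over
$M\setminus\Sing\omega$, they are equal to $R$ at every $(p,w)$.
\item[2)] There is a closed conic subanalytic isotropic set $\Lambda\subset T^*M$ lying over $\Sing\omega$ such
that $\varphi\ne0$ at $(p,w)$ whenever $p$ is not over $Z$ and $w\notin\Lambda$.
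\end{itemize}
Two choices which are equal at all $(p,w)$ over $M\setminus Z$ are identified.
\end{definition}

The set $\Sing\omega$ is elementary, and $R$ is an extension to its complement, with $\Lambda=\emptyset$. We shall
make $Z$ smaller.

A {\em rule} is a triple $c=(\Psi,B,l)$, where $\Psi$ is a formula, $B$ is a non-empty closed invariant
semialgebraic subset of some $J_k$, and $l\ge k$. Put $\lambda=\dist(\cdot,B)$. For $j\in J_l$ put
$$L(j)=\{u\in\RR^N:\ \lambda(\tau_uj)\le|u|^{l-k}\},$$
and let $T(j)$ be the tangent cone of $L(j)$ at $0$.

\begin{definition}
The rule $c$ is {\em valid} at $x\in Z$ if, for all $x'\in Z$ near $x$ and all frames $p$ over $x'$:
\begin{itemize}
\item[(a)] $j^kp\in B$;
\item[(b)] $\Psi=\varphi$ at $(p',w)$ for all $w$ and all $p'$ near $p$ which are not over $Z$;
\item[(c)] $\Psi\ne0$ at $(p,w)$ unless $w\perp T(j^lp)$.
\end{itemize}
\end{definition}

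The set where $c$ is valid is open in $Z$, and it is elementary by Lemma~\ref{l2}. By (a) and (\ref{taylor}),
$T(j^lp)$ contains the tangent cone of $Z$.

\begin{proposition}\label{p2}
For each admissible ball $U$ there are finitely many rules whose sets of validity have a union dense in $Z\cap U$.
\end{proposition}

\begin{proof}
Choose $k$ at least the order of $\varphi$ and such that $Z$ is described over $U$ by a saturated subset of $J_k$.
Write this subset as a finite union of locally closed saturated sets. Choose a finite definable Whitney
stratification of $U$ which is compatible with their preimages and whose conormal bundles contain $\Lambda$
\cite[Section~8.3]{KS}. The strata which are open subsets of $Z$ have a dense union in $Z\cap U$. Fix one of them,
$S$, of dimension $d$. Let $B$ be the closure of the locally closed set containing its jets. Near a frame over $S$,
the function $\lambda(j^kp)$ vanishes exactly over $S$.

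\smallskip
{\em Step 1: exponents.} For each $p_0\in P_k$ over $S$ choose, definably, a small compact neighbourhood $W(p_0)$.
Let $C(p_0,\eps)$ be the set of pairs $(p,e)$ such that $p\in W(p_0)$, $|n(p)|\ge\eps$, and $e$ is a unit covector
making an angle $\le\pi/4$ with $n(p)$. This set is compact and does not meet the frames over $Z$. By (W) it is
disjoint from $\Lambda$. Lemma~\ref{l1} gives an $a$, independent of $p_0$, such that for small $\eps$
\begin{equation}\label{e3}
\varphi(p,e,\delta)\ne0\quad\text{for }(p,e)\in C(p_0,\eps),\ \delta\in\Delta_a(\eps).
\end{equation}
Put $\delta(\eps)=(\eps^{a^m},\dots,\eps^{a})\in\Delta_a(\eps)$. By (\L) there is an integer $\mu\ge1$, independent of
$p_0$, such that for small $\eps$ and for $p'$ near $p_0$
\begin{gather}
\varphi(j,e,\delta(\eps))\ne0\quad\text{if }(p,e)\in C(p_0,\eps),\ |j-j^kp|\le\eps^\mu,\label{e4}\\
\lambda(j^kp')\ge|n(p')|^\mu.\label{e5}
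\end{gather}
Put $l=k+2\mu$. From now on frames are taken in $P_l$.

\smallskip
{\em Step 2: the normal vector in terms of the jet.} Let $p$ be near $p_0$. By (\ref{taylor}) and (\ref{e5}), inside a
fixed small ball the set $L(j^lp)$ contains $h^{-1}(S)$, and each $u\in L(j^lp)$ is within $O(|u|^2)$ of $h^{-1}(S)$.
Hence $T(j^lp)$ is the tangent space of $S$ if $p$ is over $S$.

Let $-\theta(j)$ be the centre of the smallest ball containing the points of $L(j)$ nearest to $0$, and put $\theta(j)=0$
if $L(j)$ is empty. The same estimate gives $\theta(j^lp)=n(p)+o(|n(p)|)$ as $p\to p_0$. In particular, frames near $p_0$
with equal jets have vectors $n$ which agree up to a small relative error. Let $\widetilde n=\widetilde\theta(j,s)$ be given
by Lemma~\ref{l3}, and let $r$ be a further parameter. By compactness, for each $\eta>0$ there is a neighbourhood of $p_0$
on which, for $s\ll r$,
\begin{equation}\label{e6}
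|\widetilde n-n(p)|\le\eta\,(|n(p)|+r).
\end{equation}

\smallskip
{\em Step 3: the model on the normal sphere.} If $T(b)$ is a $d$-plane, let $t_0(b)$ be the supremum of the $t\in[0,1]$ such that
$$\varphi(\tau_{t'e}b,\,e,\,\delta(t'/2))\ne0\quad\text{for }0<t'\le t\text{ and all unit vectors }e\perp T(b).$$
Let $Y$ be the union of the classes in $J_l$ on which $T$ is a continuous map to the Grassmannian of $d$-planes and $t_0$
is locally bounded away from zero. This set is semialgebraic.

It contains the jets of all frames over $S$. Indeed, if $p$ is over $S$ and near $p_0$, and $e$ is normal to $S$, then
$(p_{te},e)\in C(p_0,t/2)$ for $t$ below a bound depending only on $p_0$. So (\ref{taylor}) and (\ref{e4}) bound $t_0$ from
below. Moreover, the frames near $p_0$ over the same point give a neighbourhood of $j^lp_0$ in its class, because orbit maps
of algebraic groups are open.

Let $t_1(b)$ be half the infimum of $t_0(b')+|b-b'|$ over the class of $b$. This function is positive, invariant and
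continuous on classes, and $t_1\le t_0/2$. Apply Lemma~\ref{l4} with
$$v(b,e)=\varphi(\tau_{t_1(b)e}\,b,\,e,\,\delta(t_1(b)/2)).$$
Fix one of the pieces $Y'$ and its map $\Theta$. Extend $t_1$ and $\Theta$ by zero outside $Y'$ and apply Lemma~\ref{l3} to
them. This gives $\widetilde t$, which we replace by its positive part, and $\widetilde\Theta$. They depend on new parameters
$s'$. We order the parameters by $\delta\ll s\ll r\ll s'$.

\smallskip
{\em Step 4: the formula.} Put $\varrho=|\widetilde n|/r$ and $e=\widetilde n/|\widetilde n|$. Let
$\delta^+(\eps)=\max(\delta,\delta(\eps))$, taken componentwise, and let
$\psi_t=\varphi(\tau_{te}j,\,e,\,\delta^+(r+t/2))$. Define
$$\Psi=\begin{cases}
\varphi(j,w,\delta),&\varrho\ge5,\\
\varphi(j,\,(\varrho-4)w+(5-\varrho)e,\,\delta),&4\le\varrho\le5,\\
\varphi(j,\,e,\,\delta^+((4-\varrho)r)),&3\le\varrho\le4,\\
\psi_{(3-\varrho)\widetilde t},&2\le\varrho\le3,\\
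(\varrho-1)\,\psi_{\widetilde t}+(2-\varrho)\,\widetilde\Theta(j,e,w),&1\le\varrho\le2,\\
\widetilde\Theta(j,\widetilde n/r,w),&\varrho\le1.
\end{cases}$$
This map is continuous, equivariant and semialgebraic. We show that $(\Psi,B,l)$ is valid at each point of $S$ near which all
jets over $S$ lie in $Y'$. As $Y'$ varies, these points are dense in $S$, so this will finish the proof.

Condition (a) is clear. Condition (b) follows from (\ref{e6}), since $\varrho>5$ for small parameters on any compact set
near $p_0$ where $n\ne0$.

For (c), let $w_0$ be non-zero on the tangent space of $S$, and put $b_0=j^lp_0$. Take $\eta$ small, and then a small compact
neighbourhood $W$ of $(p_0,w_0)$. By (\ref{e6}), the angle between $e$ and $n$ is $O(\eta)$ where $\varrho\ge1$. Also
$|n|\ge3r/2$ where $\varrho\ge2$, and $|n|\le4r$ where $\varrho\le3$. We go through the six lines.

In the first two lines the covector is a convex combination of $w$ and of a unit covector $O(\eta)$-close to $n/|n|$. For
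$|n|\ge r$ such combinations form a compact set, which is disjoint from $\Lambda$ by (W). So $\Psi\ne0$ for small $\delta$.

In the third line $(p,e)\in C(p_0,r)$. The set $\Delta_a(r)$ is closed under componentwise maxima, so (\ref{e3}) applies.

In the fourth line $\delta^+(r+t/2)=\delta(r+t/2)$. There is a $t_*>0$, depending only on $p_0$, such that for $t\le t_*$ one
has $(p_{te},e)\in C(p_0,r+t/2)$ and the error in (\ref{taylor}) is at most $(r+t/2)^\mu$. For these $t$, (\ref{e4}) gives
$\psi_t\ne0$.

For the remaining cases, note that the jets of the frames of $W$ over $S$ form a compact subset of $Y'$ close to $b_0$. On
it, for small $s'$, the maps $\widetilde t$ and $\widetilde\Theta$ are close to $t_1$ and $\Theta$ (for bounded $u$ and $w$). Taking
$r$ small, we see that throughout $\{\varrho\le3\}$ they are close to $t_1(b_0)$ and $\Theta(b_0,\cdot,\cdot)$. Furthermore, $j$ is
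close to $b_0$, and for $\varrho\ge1$ the vector $e$ is close to a unit vector $e_0\perp T(b_0)$. Hence $\psi_t\ne0$ for
$t_*\le t\le\widetilde t$, by compactness and the definition of $t_0(b_0)$. In the fifth line, both $\psi_{\widetilde t}$ and
$\widetilde\Theta$ are close to $v(b_0,e_0)\ne0$. In the sixth line, $\Psi$ is close to the compact set of non-zero vectors
$\Theta(b_0,u,w_0)$, $|u|\le1$.
\end{proof}

\begin{Proof} {\it of Theorem~\ref{th1}.}
For each $N$, enumerate the countable set of all rules once and for all. Given an extension $\Phi$ to $M\setminus Z$, let $Z_c$
be the interior in $Z$ of the set where $c$ is the first valid rule. By Proposition~\ref{p2}, only finitely many $Z_c$ meet an
admissible ball, and their union is dense in $Z$. So $Z'=Z\setminus\bigcup Z_c$ is closed, elementary and nowhere dense in $Z$.

We claim that there is an extension $\Phi'$ to $M\setminus Z'$ which equals $\Phi$ over $M\setminus Z$ and equals $\Psi_c$ at the
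frames over $Z_c$. Over an admissible ball, apply Lemma~\ref{l3} to the indicator function of a saturated set describing $Z_c$.
Use new parameters, larger than all the previous ones. Compose the result with a piecewise linear function equal to $0$ below
$1/3$ and to $1$ above $2/3$. This gives a function $\ell_c$. Put
$$\varphi'=\varphi+\sum_c\ell_c\,(\Psi_c-\varphi).$$
On a compact set of frames disjoint from those over $Z_c$, one has $\ell_c=0$ for small parameters. Let $W$ be a small compact
neighbourhood of a frame over $Z_c$. Then $\ell_c=1$ near the part of $W$ over $Z_c$, and on the rest of $W$ one has
$\Psi_c=\varphi$ by (b). So $\varphi'=\Psi_c$ on $W$, as required. By (c), property 2) of an extension holds if we add to $\Lambda$
the closure of the set of covectors annihilating the tangent cones of $Z$. This set is conic, subanalytic and isotropic.

Starting from $Z=\Sing\omega$ and $R$, after at most $N+1$ steps we reach an extension $\Phi$ to the whole of $M$. Validity of a rule
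is a condition on the germ which refers to all frames. Therefore every step commutes with restrictions to open sets and with
analytic isomorphisms.

A field of frames turns $\Phi$ into continuous fibre preserving maps $\Phi_\delta:T^*M\to T^*M$, defined on compact sets over a
neighbourhood of $\Sing\omega$. For small $\delta$ they have no zeroes on any given compact set disjoint from $\Lambda$. Pulling back
the Thom class of the zero section, we get a class in $H^N_\Lambda(T^*M;\pi^{-1}{\rm or}_M)$, where $\pi:T^*M\to M$. This is a Lagrangian
cycle in the sense of \cite[Section~9.3]{KS}. It does not depend on $\delta$, because the sets $\Delta_a(\eps)$ of Lemma~\ref{l1} are
connected. It does not depend on the field of frames, because such cycles form a sheaf and two fields are locally homotopic.

We now use two theorems of Kashiwara. First, the characteristic cycle is an isomorphism from the sheaf of constructible functions to
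the sheaf of Lagrangian cycles \cite[Section~9.7]{KS}. Second, the Euler integral of a function with compact support is the
intersection number of its cycle with the zero section \cite[Section~9.5]{KS}. Let $x\mapsto\ind_{X,x}\omega$ be the function
corresponding to our cycle. It has properties 1) and 2). Its integral over a block is the index in $\Omega$ of the 1-form
$\Phi_\delta(\cdot,0)$. This form equals $R$ on $\partial\Omega$, so Proposition~\ref{p1} gives 3).

Finally, the condition $d\omega=0$ holds either on a whole component of $M$ or near none of its points. On the components where it
holds, we use the expression in 4) instead. It satisfies 1) and 2). Near a block, $\omega$ has a primitive which vanishes on the block,
and 3) is then the known intersection formula for vanishing cycles \cite{KS,Sch}.
\end{Proof}

\section{The local Euler obstruction at a non-isolated singular point}

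Let $X$ be a complex analytic variety of pure dimension $n$ in a complex manifold $M$. We give it its canonical Whitney stratification,
which every complex analytic Whitney stratification refines \cite{T}. Let $\omega$ be a complex 1-form on $M$ with real analytic
coefficients, for example a holomorphic one. Following \cite{EG}, we put
$$\ind^{\CC}_{X,x}\omega=(-1)^n\ind_{X,x}{\rm Re}\,\omega,$$
and likewise for blocks.

The form $\omega$ defines a section of the dual Nash bundle over the Nash transform of $X$, without zeroes over
$X\setminus\Sing\omega$. For a block $Z$, let $\Eu_{X,Z}\omega$ be the obstruction to extending this section without zeroes from the
preimage of $\partial\Omega$ to the preimage of $\Omega$, evaluated on the fundamental class.

Let $V$ be a connected component of a stratum and $N_V$ its normal slice in $X$. The coefficient of $V$ in the formula of \cite{EG} is
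$$n_V=(-1)^{\dim N_V}\bigl(1-\chi(M_{\ell|N_V})\bigr),$$
where $M_{\ell|N_V}$ is the Milnor fibre of a generic linear function on $N_V$. For $m\ne0$, let $X_{d,m}$ be the closure of the union of
the $V$ with $\dim V=d$ and $n_V=m$. It is empty or a variety of pure dimension $d$. Its germ at a point depends only on the germ of $X$,
and $X_{n,1}=X$.

\begin{theorem}\label{th2}
One can assign an integer $\Eu_{X,x}\omega$ to all such $X$, $\omega$ and $x$, so that:
\begin{itemize}
\item[1)] It depends only on the biholomorphic class of the germ of $(M,X,\omega)$ at $x$. As a function of $x$ it is constructible and
vanishes outside $\Sing\omega$.
\item[2)] For every block $Z$,
$$\Eu_{X,Z}\omega=\int_Z\Eu_{X,x}\omega\;d\chi .$$
In particular, at an isolated singular point it is the Euler obstruction of \cite{EG}.
\item[3)] At every point, isolated in $\Sing\omega$ or not,
$$\ind^{\CC}_{X,x}\omega=\sum_{d,m}m\cdot\Eu_{X_{d,m},x}\omega .$$
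\item[4)] For a holomorphic function $f$ with Milnor fibre $M_{f,x}$ on $X$,
$$\Eu_{X,x}df=(-1)^n\Bigl(\Eu_X(x)-\int_{M_{f,x}}\Eu_X\,d\chi\Bigr),$$
where $\Eu_X$ is MacPherson's Euler obstruction. Up to the sign, this is the defect of \cite{BMPS}.
\end{itemize}
\end{theorem}

\begin{proof}
Define $\Eu_{X,x}\omega$ by formula 3), using induction on $n$. The stratification of $X$ induces a Whitney stratification of $X_{d,m}$,
which refines the canonical one. So the singular set of $\omega$ on $X_{d,m}$ is contained in that on $X$. Now 1) follows from
Theorem~\ref{th1} by induction.

Let $Z$ be a block. Its intersection with the singular set on $X_{d,m}$ is a block there. Deform $\omega$ inside $\Omega$ to a continuous
form with isolated singular points, and apply \cite[Theorem~4]{EG} at each of them. Both indices are preserved by the deformation, so
$$\ind^{\CC}_{X,Z}\omega=\sum_{d,m}m\cdot\Eu_{X_{d,m},Z}\omega .$$
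Compare this with the integral of 3) over $Z$. The left hand sides agree by Theorem~\ref{th1}, and the terms with $d<n$ agree by
induction. Hence the terms with $d=n$ agree, which is 2).

For a radial form, \cite[Theorem~4]{EG} reads $(-1)^n1_X=\sum(-1)^dm\Eu_{X_{d,m}}$. Apply to this identity the linear functional
$g\mapsto g(x)-\int_{M_{f,x}}g\,d\chi$. The negative Milnor fibre of ${\rm Re}\,f$ is homotopy equivalent to $M_{f,x}$. So the left hand
side gives $\ind^{\CC}_{X,x}df$, by Theorem~\ref{th1}. Now 4) follows by induction.
\end{proof}

At an isolated singular point the Euler obstruction is additive over irreducible components, so 3) is exactly the formula of \cite{EG}.
Iterating 3) gives its inverse at every point, and Theorem~\ref{th2} also has a consequence which involves no choices.

\begin{corollary}
One has
$$\Eu_{X,x}\omega=\sum(-1)^k\,m_1\cdots m_k\cdot\ind^{\CC}_{Y_k,x}\omega,$$
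where the sum is over all chains $X=Y_0\supset Y_1\supset\dots\supset Y_k$, $k\ge0$, with $Y_i=(Y_{i-1})_{d_i,m_i}$ and $d_i<\dim Y_{i-1}$.
If the germs of $(M,X,\omega)$ at all points of a block $Z$ are isomorphic, then $\ind^{\CC}_{X,Z}\omega$ and $\Eu_{X,Z}\omega$ are the
products of $\chi(Z)$ with integers which depend only on this germ.
\end{corollary}

\begin{remarks}
1. Properties 1)--3) of Theorem~\ref{th1} do not determine the index at every point. For the zero form on an odd-dimensional manifold, any
constant satisfies them. Our values may depend on the enumeration of the rules.

2. We do not know whether, for non-closed holomorphic forms, the two functions can be made constructible in the complex analytic sense. Nor do
we know whether $\Eu_{X,x}\omega$ can be made additive over the local irreducible components of $X$. This is why strata with the same dimension
and the same coefficient are united in formula 3) of Theorem~\ref{th2}.
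\end{remarks}

\begin{thebibliography}{BMPS}
\bibitem[B]{B} K.~Behrend, Donaldson--Thomas type invariants via microlocal geometry. Ann. of Math. {\bf 170} (2009), 1307--1338.
\bibitem[BMPS]{BMPS} J.-P.~Brasselet, D.~Massey, A.~J.~Parameswaran, J.~Seade, Euler obstruction and defects of functions on singular
varieties. J. London Math. Soc. {\bf 70} (2004), 59--76.
\bibitem[BSS]{BSS} J.-P.~Brasselet, J.~Seade, T.~Suwa, Proportionality of indices of 1-forms on singular varieties. arXiv:math/0503428.
\bibitem[CCS]{CCS} M.~Corr\^ea, G.~N.~Costa, A.~Salamanca Russi, A lower bound for the Milnor number of vector fields. arXiv:2602.10047.
\bibitem[D]{D} L.~van den Dries, Tame Topology and O-minimal Structures. Cambridge University Press, 1998.
\bibitem[DM]{DM} L.~van den Dries, C.~Miller, Geometric categories and o-minimal structures. Duke Math. J. {\bf 84} (1996), 497--540.
\bibitem[EG]{EG} W.~Ebeling, S.~M.~Gusein-Zade, Radial index and Euler obstruction of a 1-form on a singular variety. Geom. Dedicata
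{\bf 113} (2005), 231--241.
\bibitem[EG2]{EG2} W.~Ebeling, S.~M.~Gusein-Zade, Indices of vector fields and 1-forms. arXiv:2107.01967.
\bibitem[G]{G} A.~Gabrielov, Complements of subanalytic sets and existential formulas for analytic functions. Invent. Math. {\bf 125}
(1996), 1--12.
\bibitem[I]{I} S.~Illman, The equivariant triangulation theorem for actions of compact Lie groups. Math. Ann. {\bf 262} (1983), 487--501.
\bibitem[KS]{KS} M.~Kashiwara, P.~Schapira, Sheaves on Manifolds. Springer, 1990.
\bibitem[Mo]{Mo} G.~D.~Mostow, Covariant fiberings of Klein spaces, II. Amer. J. Math. {\bf 84} (1962), 466--474.
\bibitem[PS1]{PS1} D.~H.~Park, D.~Y.~Suh, Equivariant semialgebraic homotopies. Topology Appl. {\bf 115} (2001).
\bibitem[PS2]{PS2} D.~H.~Park, D.~Y.~Suh, Equivariant semialgebraic local-triviality. J. Korean Math. Soc. {\bf 44} (2007).
\bibitem[R]{R} R.~Rim\'anyi, Thom polynomials, symmetries and incidences of singularities. Invent. Math. {\bf 143} (2001), 499--521.
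\bibitem[Sch]{Sch} J.~Sch\"urmann, A general intersection formula for Lagrangian cycles. Compositio Math. {\bf 140} (2004), 1037--1052.
\bibitem[T]{T} B.~Teissier, Vari\'et\'es polaires II. In: Lecture Notes in Math. {\bf 961}, Springer, 1982, 314--491.
\bibitem[Z]{Z} M.~Zach, A generalization of Milnor's formula. arXiv:2002.04009.
\end{thebibliography}

\end{document}
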